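\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title{On eigenvalues and element orders in covers of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite simple classical group of sufficiently large dimension over a field of odd characteristic $p$. Let $W$ be a nontrivial irreducible $L$-module in characteristic $r\neq p$, other than a Weil module. We prove that every element $g$ of $L$ fixes a nonzero vector of $W$. Moreover, every $|g|$th root of unity is an eigenvalue of $g$, except possibly when $L=\operatorname{PSp}_n(p)$ and $p$ divides $|g|$. It follows that, for $r>0$, the corresponding covers of $L$ contain elements of order $rm$ for all element orders $m$ of $L$ coprime to $r$.
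\smallskip

\noindent{\bf Keywords:} classical group, orders of elements, cover, cross characteristic, eigenvalue, Brauer character.
\smallskip

\noindent{\bf MSC:} 20D06, 20D60, 20C20, 20C33.
\end{abstract}

\maketitle

\section{Introduction}

Problems 14.60, 17.73 and 17.74 of the Kourovka Notebook \cite{Kou} are instances of the following question. If $L$ is a finite simple group of Lie type and $H/K\simeq L$ with $K\neq1$, does $H$ have an element whose order is not an element order of $L$? After the work of Zavarnitsine \cite{Zav}, Grechkoseeva \cite{Gr} and others, the last open case was settled by Grechkoseeva and Skresanov \cite{GS}. The answer is affirmative with a few exceptions, and it is one of the steps in the recently completed recognition of simple groups by element orders \cite{GSV}. These proofs produce one new order from a specially chosen element of $L$. Our goal is to show that in cross characteristic there is usually no need to choose.

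Write $\omega(H)$ for the set of element orders of $H$. Suppose that $K$ is an $r$-group and $g\in L$ has order $m$ coprime to $r$. Then $g$ has a preimage of order $rm$ if and only if it has a nonzero fixed vector in some chief factor of $H$ inside $K$. So a description of $\omega(H)$ requires knowing which elements have eigenvalue $1$ in which modules. This is a long-standing problem, see the survey \cite{Zal}. In particular, one wants to know the \emph{unisingular} modules, in which every element has eigenvalue $1$; for the defining characteristic see \cite{GT03}.

In cross characteristic, the general results concern elements of prime power order. Di Martino and Zalesski \cite{DZ01,DZ08} studied such elements lying in parabolic subgroups, and Tiep and Zalesski \cite{TZ} proved Hall--Higman type theorems for semisimple ones. We treat elements of arbitrary order. To our knowledge, the result is new even in characteristic zero. By \emph{Weil modules} we mean the nontrivial irreducible constituents of the complex Weil representations of linear, unitary and symplectic groups and of their modular reductions. Orthogonal groups have no Weil modules.

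\begin{theorem}\label{t:1}
There is an absolute constant $n_0$ with the following property. Let $L$ be a finite simple classical group of dimension $n\geqslant n_0$ over a field of odd characteristic~$p$. Let $W$ be a nontrivial irreducible $L$-module over an algebraically closed field $F$ of characteristic $r\neq p$, where $r=0$ is allowed, and suppose that $W$ is not a Weil module. Then every $g\in L$ fixes a nonzero vector of $W$. Furthermore, every root of $x^{|g|}-1$ in $F$ is an eigenvalue of $g$, unless $L=\operatorname{PSp}_n(p)$ and $p$ divides $|g|$.
\end{theorem}

\begin{corollary}\label{c:1}
Let $L$ be as in Theorem \ref{t:1} and let $H/K\simeq L$, where $K$ is a nontrivial $r$-group for a prime $r\neq p$. Suppose that some chief factor of $H$ inside $K$ does not become a sum of Weil modules after extension of scalars. Then $rm\in\omega(H)$ for every $m\in\omega(L)$ coprime to $r$. In particular, $r$ is adjacent to all other vertices of the prime graph of $H$. If $K$ has exponent $r$ and $r$ does not divide $|L|$, then $\omega(H)=\omega(L)\cup r\,\omega(L)$.
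\end{corollary}

Both exceptions in the theorem are needed. If $(n,q-1)=1$, then a Singer cycle of $\operatorname{PSL}_n(q)$ fixes no nonzero vector in the complex Weil module of dimension $(q^n-q)/(q-1)$. An example for $\operatorname{PSp}_n(p)$ is given after Lemma \ref{l:weil}. We do not compute $n_0$, and we do not treat even characteristic, exceptional groups, or the orders $rm$ with $m$ divisible by $r$.

The main difficulty lies in the elements that belong to no proper parabolic subgroup, because the irreducible Brauer characters of $L$ are unknown. The bounds of \cite{BLST} for Brauer characters of linear groups do not apply to such elements. We use block theory to bound the value of a Brauer character at an irreducible element by the norm of its restriction to a Sylow $p$-subgroup, and then estimate this norm directly. Three ideas are borrowed: orbits on characters of unipotent subgroups \cite{DZ01}, the rank of such characters \cite{GMST,GH}, and the exchange of root subgroups \cite{GRS}.

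\section{Preliminaries}

Throughout, $q$ is a power of $p$, and modules are finite dimensional over $F$. If $r=0$, every group counts as an $r'$-group. We write $M^A$ for the fixed space of a group $A$ in a module $M$. If $A$ is an $r'$-group, then $M_\chi$ is the homogeneous component of an irreducible character $\chi$, and $\chi$ \emph{occurs} in $M$ if $M_\chi\neq0$.

Let $X$ be an $n$-dimensional space over a finite field $\F$. In the \emph{linear case}, $\F=\F_q$ and $X$ carries no form. In the \emph{form case}, $X$ carries a nondegenerate hermitian form over $\F_{q^2}$, or a nondegenerate alternating or symmetric form over $\F_q$. We put $\bar\lambda=\lambda^q$ for $\lambda\in\F$. Let $G=G(X)$ be $\GL(X)$, $\GU(X)$, $\Sp(X)$ or $\SO(X)$, and let $S=S(X)$ be $\SL(X)$, $\operatorname{SU}(X)$, $\Sp(X)$ or $\Omega(X)$, respectively. Set
$$Y=|X|\ \text{ in the linear case},\qquad Y=|X|^{1/2}\ \text{ in the form case}.$$
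We write $a\lesssim b$ if $a\leqslant (nq)^Cb$ for an absolute constant $C$. Since $Y\geqslant q^{n/2}$, the factor $(nq)^C$ is less than any fixed positive power of $Y$ once $n$ exceeds a bound independent of $q$. Except in Lemmas \ref{l:gu2} and \ref{l:weil}, we assume that $n$ is large.

Given $g\in\GL(X)$, call a vector \emph{generic} if its annihilator in $\F[g]$ is zero. This means that, for each irreducible factor $f$ of the minimal polynomial, its $f$-primary component avoids a certain subspace of codimension at least $\deg f$. There are at most $|\F|^j/j$ monic irreducible polynomials of degree $j$, so the proportion of generic vectors is $\gtrsim1$. An element of $\F[g]$ with a generic eigenvector is scalar.

In the form case, $X$ is an orthogonal sum of orthogonally indecomposable $g$-invariant subspaces for every $g\in G$. By \cite{Wall}, each of them is of one of two types:
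\begin{enumerate}
\item[(a)] a module $\F[x]/(f^k)$ with $f$ irreducible and self-dual;
\item[(b)] a sum of two totally singular indecomposable modules dual to each other.
\end{enumerate}
Suppose that $g$ is irreducible on $X$. Then $X$ can be identified with a field on which $g$ acts by multiplication. The centralizer $T$ of $g$ in $G$ is called an \emph{irreducible torus}. It is cyclic of order $Y-1$ in the linear case and $Y+1$ in the form case, and $TS=G$. In the form case, the form is the trace of a hermitian or skew-hermitian form over this field.

Let $E$ be a subspace of $X$, totally singular in the form case. In the linear case put $N(E)=1+\Hom(X/E,E)$. The dual $\F_q$-space is $\Hom(E,X/E)$. In the form case put $N(E)=\{x\in G\mid (x-1)E^\perp=0\}$. If $\dim E\geqslant2$, this is the center of the unipotent radical of the stabilizer of $E$. The dual $\F_q$-space consists of the hermitian, symmetric or alternating forms on $E$, according as $G$ is unitary, symplectic or orthogonal. We denote the pairing by $\langle\xi,u\rangle$. Composing it with a fixed nontrivial character of $\F_q$, we identify these maps or forms $\xi$ with the characters of $N(E)$. Thus a character has a \emph{rank}. For an $S$-module $M$, the dimension of $M_\xi$ is constant on the orbits of $\SL(E)$, and also on those of $\SL(X/E)$ in the linear case.

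\begin{lemma}\label{l:forms}
In the form case, let $l=\dim E\geqslant5$ and let $\xi$ be a random element of an $\SL(E)$-orbit $\Omega$ of nonzero forms. Then the following hold, with $l$ in place of $n$ in the definition of $\lesssim$.
\begin{enumerate}
\item If all eigenspaces of $t\in\GL(E)$ in $E$ have codimension at least $\sigma$, where $\sigma\leqslant l$, then $t$ fixes $\xi$ with probability $\lesssim|\F|^{-\sigma}$.
\item If the rank is at least $2$, then $|\Omega|\gtrsim|E|^2$. Also, for $1\neq u\in N(E)$ and $c\in\F_q$, we have $\langle\xi,u\rangle=c$ with probability $\gtrsim1$.
\end{enumerate}
In addition, for any $l$, a $\GL(E)$-orbit of nonzero forms cannot be covered by fewer than $q/4$ proper $\F_q$-subspaces.
\end{lemma}

\begin{proof}
For (1) and the bound on $|\Omega|$, we may replace $\Omega$ by the $\GL(E)$-orbit, losing a factor of at most $|\F|$. Given $v,w\in E$, put $\alpha=\xi(\cdot,v)$, $\beta=\xi(\cdot,w)$ and $e=\dim\langle\alpha,\beta\rangle$. Let $\xi$ run over an orbit of the pointwise stabilizer of $v$ and $w$. Then $(\alpha,\beta)$ is uniformly distributed over all pairs of linear forms with the same linear relations and the same values at $v$ and $w$. There are $\gtrsim|E|^e$ such pairs, and this gives the bound on $|\Omega|$.

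If $t$ fixes $\xi$, then $0\neq\alpha=\beta t$ for some vector $v$ of a fixed basis and $w=tv$. At most $|E|$ pairs satisfy this equation, and at most $|E||\F|^{-\sigma}$ of them have $\beta$ equal to a given multiple of $\alpha$. This proves (1).

In a suitable basis $v_1,\dots,v_l$, the value $\langle\xi,u\rangle$ is $\sum c_i\xi(v_i,v_i)$, or $\sum c_i\xi(v_{2i-1},v_{2i})$ for alternating forms, with $c_1\neq0$. Consider the first situation. A form of rank at least $2$ has rank at least $2$ on the span of some four basis vectors. By symmetry, this happens for $v_2,\dots,v_5$ with probability at least $l^{-4}$. A nondegenerate binary form represents all elements of $\F_q$, so one of the at most $q^8$ substitutions $v_1\mapsto v_1+y$ with $y\in\langle v_2,\dots,v_5\rangle$ then gives the value $c$. In the second situation, $\xi(v_2,v_3)\neq0$ with probability at least $l^{-2}$, and we use $y\in\langle v_3\rangle$. This proves (2).

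The same expressions show that $x\mapsto\langle\xi(x\,\cdot,x\,\cdot),u\rangle$ is a nonzero quadratic polynomial on the $\F_q$-space $\End(E)$. It vanishes on a proportion at most $2/q$ of all $x$, while more than half of all $x$ are invertible. The last claim follows.
\end{proof}

\begin{lemma}\label{l:zero}
Let $M$ be an $S$-module with $M^S=0$. In the linear case assume that $\dim E\leqslant n/2$. Then $\dim M^{N(E)}\lesssim\dim M/|E|$.
\end{lemma}

\begin{proof}
We may assume that $\dim E\geqslant2$. Put $N=N(E)$ and let $\delta(x)$ be the codimension of $M^N\cap xM^N$ in $M^N$. The function $\delta$ is subadditive on $S$ and vanishes on the stabilizer of $E$. Fix a Borel subgroup of this stabilizer and let $s$ be a simple reflection. Then $\delta(s)$ is at most the sum of $\dim M_\xi$ over all $\xi\neq0$ that are trivial on $N\cap N^s$.

The space $E'=E\cap sE$ has codimension at most $2$ in $E$. In the form case, such a form $\xi$ vanishes on $E'$. So it has rank at most $4$, and $E'$ lies in one of the $\lesssim1$ hyperplanes containing its radical. In the linear case $\xi(E')\leqslant(E+sE)/E$, and $E'$ has codimension at most $1$. So $\xi$ has rank at most $2$, and either $\ker\xi\leqslant E'\neq E$ or the image of $\xi$ is the line $(E+sE)/E$. In all cases these $\xi$ make up a proportion $\lesssim1/|E|$ of each orbit.

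By the Bruhat decomposition, $\delta(x)\lesssim\dim M/|E|$ for all $x\in S$. The quasisimple group $S$ is generated by at most $\log_2|S|$ conjugates of $N$, and their fixed spaces have zero intersection. The lemma follows.
\end{proof}

In the linear case fix a basis $e_1,\dots,e_m$, where $m=n$, and put $X(i)=\langle e_j\mid j\neq i\rangle$. In the form case write $X$ as the orthogonal sum of hyperbolic planes $\langle e_i,f_i\rangle$, $1\leqslant i\leqslant m$, and an anisotropic space $X_0$, and put $X(i)=\langle e_i,f_i\rangle^\perp$. Let $U$ be the Sylow $p$-subgroup of $S$ that stabilizes all $\langle e_1,\dots,e_i\rangle$. Let $Q_e$ be the unipotent radical of the stabilizer of a line $\langle e\rangle$, singular in the form case. In that case $Q_e/N(\langle e\rangle)\simeq e^\perp/\langle e\rangle$, and $\rho(e,y)$ denotes an element of $Q_e$ that acts on $e^\perp$ by $v\mapsto v+(v,y)e$.

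\begin{lemma}\label{l:orbits}
For fixed $c$, the number of $U$-orbits on $c$-tuples of vectors (of vectors and covectors in the linear case) is $\lesssim1$.
\end{lemma}

\begin{proof}
Use the leading coordinate of a vector to clear the other coordinates. This shows that every orbit on $X$ meets $X_0$ or some $\langle e_i,f_i\rangle$. In the linear case it meets some $\langle e_i\rangle$, and similarly for covectors. So there are $\lesssim1$ orbits. The stabilizer of each representative contains a Sylow $p$-subgroup of $S(X')$, where $X'$ is $X_0^\perp$ or $X(i)$. This subgroup centralizes a complement to $X'$ of dimension at most $2$, and we use induction on $c$.
\end{proof}

\begin{lemma}\label{l:gu2}
Let $Q$ be a power of $p$, let $T_2$ be the diagonal torus of order $(Q+1)^2$ in $\GU_2(Q)$, and let $\pi$ be an irreducible $\GU_2(Q)$-module on which a root subgroup acts nontrivially. Among the characters of $(T_2)_{r'}$ that agree with $\pi$ on the center, all but at most two occur in $\pi$.
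\end{lemma}

\begin{proof}
A Borel subgroup is transitive on the nontrivial characters of its root subgroup, so $\dim\pi\geqslant Q-1$. By the character table \cite{Enn}, $\pi$ is a constituent of the reduction of an ordinary character whose restriction to $T_2$ is contained in the sum of the $Q+1$ characters of $T_2$ lying over its central character.
\end{proof}

\begin{lemma}\label{l:weil}
Let $g\in\Sp(X)$, where $n\geqslant2$, and let $\Gamma=\langle g,-1\rangle$. Let $\zeta(h)=(-q)^{\dim\ker(h-1)}$ be the Weil character of $\GU_n(q)$ \cite{Ger}, restricted to $\Gamma$. Then $\zeta$ contains every linear character of $p$-power order. If $q>p$ or $g$ is semisimple, then $\zeta$ contains all linear characters.
\end{lemma}

\begin{proof}
Since $\zeta$ is multiplicative with respect to orthogonal sums, we may assume that $X$ is orthogonally indecomposable. Unless $\pm g$ is a single unipotent Jordan block $u$, all the spaces $\ker(h-1)$ have even dimension. Then $\zeta$ is the permutation character on $X$, and a generic vector has a regular orbit.

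In the remaining case let $p^a<n\leqslant p^{a+1}$. We have $|\zeta(h)|=q^{p^a}$ for the $p-1$ elements of order $p$ in $\langle u\rangle$. If $a\geqslant1$, then $|\zeta(h)|\leqslant q^{p^{a-1}}\leqslant q^{p^a}/p^{a+1}$ for the elements of larger order. Hence
$$\sum_{1\neq h\in\langle u\rangle}|\zeta(h)|<p\,q^{p^a}\leqslant q\cdot q^{p^a}\leqslant\zeta(1).$$
On the coset $-\langle u\rangle$ we have $\zeta=1$. The contribution of this coset to $\sum\zeta(h)\overline{\theta(h)}$ is nonnegative if $\theta(-1)=1$, and its absolute value is always at most $p^{a+1}\leqslant q^{p^a}$. Both claims follow.
\end{proof}

If $n=2$ and $q=p$, the same computation shows that $-u$ has no eigenvalue $-1$ in $\zeta$. So for $n>2$ the element $(-u)\oplus1$, which has order $2p$ in $\operatorname{PSp}_n(p)$, has no eigenvalue $-1$ in any constituent of the restriction of the Weil character of $\GU_n(p)$.

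\section{Irreducible tori}

For a $U$-module $M$ with Brauer character $\varphi$, define
$$\|M\|^2=\dim\End_U(M)=\frac1{|U|}\sum_{u\in U}|\varphi(u)|^2.$$

\begin{lemma}\label{l:norm}
Let $M$ be an $S$-module of dimension $d$.
\begin{enumerate}
\item We have $\dim M^U\lesssim\dim M^S+d/Y$.
\item Suppose that $M$ is an irreducible module for $H\in\{S,G\}$ and $d>1$. Then $\|M\|\lesssim d/Y$ and $\|M\|\lesssim d/Y^{3/2}+d^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:1}
\|[M,U]\|^2\leqslant n\,\|[M,Q_{e_1}]\|^2.
\end{equation}
Let $R_i$ be the unipotent radical of the stabilizer of the flag $\langle e_1\rangle<\dots<\langle e_1,\dots,e_i\rangle$, and put $M_i=[M^{R_{i-1}},R_i]$. The $U$-modules $M_i$ have no common constituents, and their sum is $[M,U]$. Fix $i$ and put $Q=Q_{e_i}$, $Q^+=Q\cap U$ and $U'=U\cap S(X(i))$. Then $R_i=R_{i-1}Q^+$, and $QU'$ is a Sylow $p$-subgroup of $S$. We claim that the translates $yM_i$, where $y$ runs over a transversal of $Q^+$ in $Q$, are linearly independent.

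In the form case take $y=\rho(e_i,w)$ with $w\in\langle f_1,\dots,f_{i-1}\rangle$. Split $M_i$ into eigenspaces of $Z=N(\langle e_i\rangle)$, and split $M_i^Z$ further into eigenspaces of $Q^+$. Translation by $y$ does not change the corresponding characters, so it suffices to consider one such eigenspace $M'$.

If $Z$ acts on $M'$ by $\psi\neq1$, then $Q\cap R_{i-1}$ acts on $yM'$ by the character $x\mapsto\psi([x,y])$. These characters are distinct, because $Q\cap R_{i-1}$ maps onto the subspace $\langle e_1,\dots,e_{i-1}\rangle$ of $Q/Z$.

If $Z$ acts trivially, then $Q^+$ acts on $M'$ by a nontrivial character $\chi$ of the space $Q^+/Z(Q\cap R_{i-1})\simeq\langle e_1,f_1,\dots,e_i,f_i\rangle^\perp$. Let $D\leqslant R_{i-1}$ be the unipotent radical of the stabilizer of $\langle e_1,\dots,e_{i-1}\rangle$ in $S(X(i))$. It acts on $yM'$ by $x\mapsto\chi(\rho(e_i,xw-w))$. For $w\neq0$, the images of the vectors $xw-w$ cover this space, so the characters are again distinct. In the linear case $Q$ is abelian and only this second argument is needed. It uses the relations $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ between elementary matrices, where $j<i<l$. The claim is proved.

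Thus the module induced by $M_i$ from $Q^+U'$ to $QU'$ embeds in $[M,Q]$. Inducing endomorphisms, we get $\|M_i\|^2\leqslant\dim\End_{QU'}([M,Q])=\|[M,Q_{e_1}]\|^2$. This proves \eqref{e:1}.

Now let $Q=Q_{e_1}$. By Clifford theory,
\begin{equation}\label{e:2}
\|[M,Q]\|^2=\sum_\chi\dim A_\chi^{U_\chi},\qquad A_\chi=\End_Q(M_\chi),
\end{equation}
where $\chi$ runs over representatives of the $U$-orbits on the nontrivial irreducible characters of $Q$, and $U_\chi$ is the stabilizer. There are $\lesssim1$ terms by Lemma \ref{l:orbits}, since $Q$ has fewer than $q$ nonlinear characters. Also $\dim A_\chi=(\dim M_\chi/\chi(1))^2$. The terms are of three kinds.
\begin{itemize}
\item In the form case, a linear $\chi$ has $\gtrsim Y^2$ conjugates under $S(X(1))$. So $\dim A_\chi\lesssim d^2/Y^4$.
\item In the form case, a nonlinear $\chi$ has degree $\gtrsim Y$ and is invariant under $S'=S(X(1))$. So $\dim A_\chi\lesssim d^2/Y^2$.
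\item In the linear case, $\chi$ has $\gtrsim Y$ conjugates, so $\dim A_\chi\lesssim d^2/Y^2$. We may choose $\chi$ invariant under $S'=S(X(1)\cap X(j))$ for some $j>1$.
\end{itemize}
In particular, $\|[M,U]\|\lesssim d/Y$.

The group $S$ is generated by $U$ and its conjugates $U^s$ under the simple reflections. The subgroup $O=U\cap U^s$ is normal of index at most $q^3$ in $U$. The codimension of $M^U\cap M^{U^s}$ in $M^U$ is at most $\dim[M^O,U]$, which is at most $q^{3/2}\|[M,U]\|$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{e:3}
\dim M^U-\dim M^S\lesssim\|[M,U]\|.
\end{equation}
This proves (1). In (2) we have $M^S=0$, so $\|M\|\lesssim\|[M,U]\|\lesssim d/Y$.

To get the second bound in (2), apply (1) to the $S'$-modules $A_\chi$ in the terms of the second and third kinds. The group $U_\chi$ contains a Sylow $p$-subgroup of $S'$, and $A_\chi^{S'}$ embeds in $\End_{S'}(M)$. Put $a=\dim\End_{S'}(M)$. Then \eqref{e:1}--\eqref{e:3} give
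$$\|M\|^2\lesssim a+d^2/Y^3.$$
(For orthogonal groups there are no such terms, and we take $a=0$.) Let $\Delta=H/S'$. By Frobenius reciprocity and the irreducibility of $M$, the sum of $a$ copies of $M$ is a quotient of $M\otimes F\Delta$. Therefore
$$a^2\|M\|^2\leqslant\|M\otimes F\Delta\|^2=\dim\bigl(\End(M)\otimes F[\Delta\times\Delta]\bigr)^U\leqslant d^2\cdot|(\Delta\times\Delta)/U|.$$
The group $S'$ has index at most $q+1$ in the stabilizer of two vectors (and two covectors). So the last factor is $\lesssim1$ by Lemma \ref{l:orbits}, and $a\|M\|\lesssim d$. It follows that $\|M\|^3\lesssim d+\|M\|d^2/Y^3$, which is the required bound.
\end{proof}

\begin{lemma}\label{l:rank}
Let $W$ be a nontrivial irreducible $S$-module which is not a Weil module. Suppose that $E$ has dimension and codimension at least $2$. Then a character of $N(E)$ of rank at least $2$ occurs in $W$. Also $\dim W\gtrsim Y^2$.
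\end{lemma}

\begin{proof}
For orthogonal groups, every nontrivial character of $N(E)$ has rank at least $2$, and the dimension bound follows from Lemma \ref{l:forms}(2). For the other groups, the bound $d=\dim W\gtrsim Y^2$ is a consequence of \cite[Theorem 1.1]{GT99} and \cite[Theorems 2.1 and 2.7]{GMST}.

Let $Z$ be the center of $U$. In the form case put $Q=Q_{e_1}$, $S'=S(X(1))$ and $N=N(\langle e_1,e_2\rangle)$. In the linear case let $Q$ be the unipotent radical of the stabilizer of $\langle e_1\rangle<X(n)$, let $S'=S(X(1)\cap X(n))$, and let $N$ be the subgroup of $N(\langle e_1,e_2\rangle)$ fixing $e_1,\dots,e_{n-2}$. Then $U=Q(U\cap S')$ and $N=(N\cap Q)\times Z'$, where $Z'\leqslant S'$ is a group of transvections. As $N(E)$ contains a conjugate of $N$, we may suppose for a contradiction that no character of $N$ of rank $2$ occurs.

The group $S$ is generated by $\lesssim1$ conjugates of $Z$, so $\dim W_\psi\gtrsim d$ for some character $\psi\neq1$ of $Z$. The only irreducible character of $Q$ over $\psi$ has degree at most $Y$. Thus $A=\End_Q(W_\psi)$ has dimension $\gtrsim d^2/Y^2$. A character of $N$ of rank $1$ lying over $\psi$ is determined by its restriction to $N\cap Q$. So $Z'$ acts by scalars on every eigenspace of $N\cap Q$ in $W_\psi$, and hence centralizes $A$. Then $S'$ centralizes $A$, and $\|W\|\gtrsim d/Y$. Lemma \ref{l:norm}(2) now yields $d\lesssim Y^{3/2}$, a contradiction.
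\end{proof}

\begin{lemma}\label{l:block}
Let $V$ be an irreducible $G$-module with Brauer character $\varphi$, and let $t\in G$ be an $r'$-element irreducible on $X$. Then $|\varphi(t)|\lesssim Y^{1/5}\|V\|$.
\end{lemma}

\begin{proof}
Let $T=C_G(t)$. Extend $\varphi$ by zero to the $r$-singular elements, and set
$$f=\sum_{\theta\in\operatorname{Irr}(T)}m_\theta\,\theta,\qquad m_\theta=\langle\varphi,R_T^G\theta\rangle,$$
where $R_T^G\theta$ is the Deligne--Lusztig character. By the character formula \cite[Theorem 7.2.8]{Car}, $f$ vanishes outside $T_{r'}$, $f(t)=\varphi(t)$, and
$$f(1)=\frac{|T|}{|G|}\sum_{u}Q_T(u)\varphi(u).$$
Here $u$ runs over the unipotent elements and $Q_T$ is the Green function. In particular, $m_\theta$ depends only on the $r'$-part of $\theta$.

The function $\varphi$ is a combination of the ordinary characters of one $r$-block. By the Brou\'e--Michel theorem \cite{BM}, these lie in Lusztig series labelled by semisimple elements of the dual group $G^*$ whose $r'$-parts are conjugate. So the characters $\theta$ of $r'$-order with $m_\theta\neq0$ correspond to $G^*$-conjugate elements of the dual torus $T^*$.

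Two such elements $s$ and $s'$ are conjugate in the normalizer of $T^*$. Indeed, $T^*$ acts irreducibly on the natural module, or on a hyperplane if $G^*=\SO_{n+1}(q)$. As $s$ and $s'$ have the same eigenvalues, they are conjugate under an automorphism $x$ of the underlying field, which is induced by an isometry. In $\SO_{n+1}(q)$ we may replace $x$ by $-x$. If $G^*=\SO_n^-(q)$ and $\det x=-1$, then $s$ commutes with an isometry of determinant $-1$. So $s$ has an eigenvalue $\pm1$, and $s=s'=\pm1$.

Therefore all nonzero $m_\theta$ are equal, and $|\varphi(t)|=|f(t)|\leqslant|f(1)|$.

By the orthogonality relations \cite[Proposition 7.6.2]{Car}, $\sum_uQ_T(u)^2\leqslant n|G|/|T|$. Let $UT_0$ be a Borel subgroup of $G$, with $T_0$ a torus. Every unipotent element lies in one of the $|G:UT_0|$ conjugates of $U$, so $\sum_u|\varphi(u)|^2\leqslant|G|\|V\|^2/|T_0|$. The Cauchy--Schwarz inequality gives
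$$|f(1)|^2\leqslant n\,\|V\|^2\,|T|/|T_0|.$$
Finally, $|T_0|\geqslant Y^{3/5}$ because $q-1\geqslant q^{3/5}$.
\end{proof}

\begin{proposition}\label{p:torus}
Let $n$ be sufficiently large, let $T$ be an irreducible torus of $G$, and let $V$ be an irreducible $G$-module of dimension $d\geqslant Y^{19/10}$. Then every character of $T_{r'}$ that agrees with $V$ on $Z(G)_{r'}$ occurs in $V$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the Brauer character of $V$. It suffices to prove that the sum of $|\varphi(t)|$ over the noncentral $t\in T_{r'}$ is less than $d$. By Lemmas \ref{l:norm} and \ref{l:block}, an irreducible $t$ satisfies $|\varphi(t)|\lesssim Y^{1/5}Y^{-19/15}d$. So these elements contribute $\lesssim Y^{-1/15}d$.

Let $t$ be reducible and noncentral. Put $\K=\F[t]$ and $k=\dim_\K X$. Then $k\geqslant2$, and $t$ has no eigenvectors in $X$. If $t$ stabilizes $E$, then it permutes the spaces $V_\xi$ for $N=N(E)$, and only those with $\xi$ fixed by $t$ contribute to $\varphi(t)$.

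In the form case, the map $x\mapsto x^Y$ inverts $t$, so it is nontrivial on $\K$. Hence $k$ is odd and the order of $t$ divides $Y^{1/k}+1$. Thus there are $\lesssim Y^{1/3}$ such elements. The hermitian $\K$-space $X$ has Witt index $(k-1)/2$, so $t$ stabilizes a totally singular subspace $E$ with $|E|\geqslant Y^{2/3}$. Lemmas \ref{l:forms}(1) and \ref{l:zero} give $|\varphi(t)|\lesssim Y^{-2/3}d$, and we are done.

In the linear case, let $E$ be a $\K$-subspace of dimension $\lfloor k/2\rfloor$, so that $|E|\geqslant Y^{1/3}$. If $t$ fixes $\xi$ and $\xi v\neq0$, then $\xi tv=t\xi v$ is independent of $\xi v$. So the fixed maps make up a proportion $\lesssim|X/E|^{-1}\leqslant Y^{-1/2}$ of each nonzero $\GL(X/E)$-orbit. For $k=2$ the proportion is even $\lesssim Y^{-1}$, because there are fewer than $|E|$ nonzero fixed maps and all are invertible. Together with Lemmas \ref{l:zero}, \ref{l:norm} and \ref{l:block}, this gives a preliminary bound
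\begin{equation}\label{e:4}
|\varphi(t)|\lesssim Y^{-1/3}\varphi(1),
\end{equation}
valid for all noncentral $t\in T_{r'}$ and all nonlinear irreducible Brauer characters $\varphi$.

Now regard $V^N$ as a module for $\GL(E)\times\GL(X/E)$. Both components of $t$ are noncentral elements of irreducible tori, so \eqref{e:4} applies to each nonlinear composition factor. There are at most $\dim V^U\lesssim d/Y$ linear factors. Hence the trace of $t$ on $V^N$ has absolute value $\lesssim|E|^{-4/3}d+d/Y$. Thus $|\varphi(t)|\lesssim Y^{-2/3}d$ for the at most $Y^{1/2}$ elements with $k=2$, and $|\varphi(t)|\lesssim Y^{-4/9}d$ for the $\lesssim Y^{1/3}$ elements with $k\geqslant3$. This completes the proof.
\end{proof}

\section{Proof of the main result}

Write $L=S/Z(S)$ and regard $W$ as an $S$-module. An element has the same eigenvalues as its $r'$-part. So let $g\in S$ be an $r'$-element and let $\theta$ be a character of $\langle g\rangle$ that is trivial on the scalars. If $S=\Sp_n(p)$ and $g$ is not semisimple, we assume that $\theta=1$. We have to show that $\theta$ occurs in $W$.

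Let $V$ be an irreducible $G$-module whose restriction to $S$ contains $W$. If $C_G(g)S=G$, then $g$ has the same eigenvalues on $V$ as on $W$. In particular, we may replace $W$ by $V$ whenever $X$ has an irreducible (orthogonal) summand whose centralizer is an irreducible torus. We also use the following consequence of Frobenius reciprocity.
\begin{itemize}
\item[$(*)$] Let $C\leqslant\langle g\rangle$ stabilize $E$, and let $B$ be the stabilizer in $C$ of a character $\xi$ of $N(E)$. If $\theta|_B$ occurs in $W_\xi$, then $\theta|_C$ occurs in the sum of the $C$-translates of $W_\xi$. The same holds for $V$.
\end{itemize}

We begin with the linear case. If $g$ is irreducible, apply Lemma \ref{l:rank} and Proposition \ref{p:torus} to $V$. If $g$ has composition factors of dimensions $1$ and $n-1$, let $E$ be its eigenline. Only scalars in $\langle g\rangle$ fix a nontrivial character of $N(E)$, and $(*)$ applies.

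In all other cases $g$ stabilizes a subspace $E$ with $2\leqslant\dim E\leqslant n/2$ which is irreducible or has dimension $2$. The kernel $B$ of $\langle g\rangle$ on $N(E)$ is generated by scalars and an element $u\in N(E)$. We need a character $\xi$ occurring in $W$ with stabilizer $B$ and with $\xi(u)=\theta(u)$.

Choose a basis $v_1,v_2,\dots$ of $E$ with $v_1$ generic. If $u\neq1$, we can arrange that the $v_2$-coordinate $\phi\in(X/E)^*$ of $u-1$ is nonzero, because the image of $u-1$ is $g$-invariant. By Lemma \ref{l:rank}, some $\xi_0$ of rank at least $2$ with $\xi_0v_1\neq0$ occurs in $W$. Take $\xi=y\xi_0x_c$, where $y\in\SL(X/E)$ and $c\in\F_q$ are random and $x_c$ is the transvection $v_2\mapsto v_2+cv_1$.

The vector $w=\xi v_1$ is uniformly distributed over the nonzero vectors of $X/E$. With probability $\gtrsim1$ it is generic and, if $u\neq1$, satisfies $\phi(w)\neq0$. Here we use that two proper subspaces cover at most two thirds of a primary component. Varying $c$ changes $\langle\xi,u\rangle$ by $c\phi(w)$. So with probability $\gtrsim1$, the vector $w$ is generic and $\xi(u)=\theta(u)$.

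Suppose that $w$ is generic and $h\in\langle g\rangle$ fixes $\xi$, so that $\xi hv_1=hw$. If $hw=\lambda w$, then $h=\lambda$ on $X/E$ and $\xi(h-\lambda)=0$. Since $\xi$ is injective or $E$ is irreducible, it follows that $h\in B$. Otherwise $\xi hv_1$ is independent of $w$ and equals the prescribed vector $hw$. For given $h$, this has probability $\lesssim q^{-n/2}$. It is enough to test one $h$ for each prime divisor of $|\langle g\rangle:B|$, and there are $\lesssim1$ such primes. So the required $\xi$ exists, and the linear case is complete.

\medskip

Now consider the form case. If for some $E$ a form containing a hyperbolic plane occurs in $W$, then this is so for every $E$ of dimension at least $2$. We then call such forms \emph{admissible}. Otherwise, by Lemma \ref{l:rank}, $S$ is symplectic and for every $E$ of dimension at least $2$ the maximal rank of a form occurring in $W$ is $2$. We then call the occurring forms of rank $2$ admissible. The same definitions apply to $V$.

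\begin{lemma}\label{l:red}
Let $X=X_1\perp X_2$ with $g$-invariant summands, let $E\leqslant X_1$ be totally singular, and let $\xi$ be an admissible character of $N(E)$. Let $B\leqslant\langle g\rangle$. Suppose that every $h\in B$ acts on $E$ as a scalar $\lambda(h)$ with $\lambda(h)\overline{\lambda(h)}=1$, and that its semisimple part acts on $X_1$ as this scalar. Let $B_0$ consist of those $h\in B$ that act on $X_2$ as $\lambda(h)$. If $\theta|_{B_0}$ occurs in $W_\xi$, then so does $\theta|_B$. The same holds for $V$.
\end{lemma}

\begin{proof}
The elements $\rho(e,y)$ with $e\in E$ and $y\in X_2$ centralize $N(E)$ and $B_0$. So they preserve the $\theta|_{B_0}$-eigenspace $M$ of $W_\xi$.

Suppose first that $\xi(e,e)=0$ and $\xi(e,e')\neq0$ for some $e,e'\in E$. Then $y\mapsto\rho(e,y)$ defines an action of the additive group $X_2$ on $M$. The commutators $[\rho(e,y),\rho(e',y')]$ lie in $N(E)$, and their values under $\xi$ form a perfect pairing on $X_2$. Hence all characters of $X_2$ occur in $M$. An element $h\in B$ permutes them as $\lambda(h)^{-1}h$ permutes the vectors of $X_2$, and a generic vector has stabilizer $B_0$. So $M$ contains the module induced from $\theta|_{B_0}$, as required.

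Now let $S$ be symplectic and suppose that no form of rank $3$ occurs. Let $E_0\leqslant E$ be a plane on which $\xi$ is anisotropic. The elements $\rho(e,y)$ with $e\in E_0$ and $y\in X_2$ generate a group that acts on $W_\xi$ as the Heisenberg group of $E_0\otimes X_2\simeq\F_{q^2}\otimes X_2$. Its irreducible module extends to the Weil module $\mathcal W$ of $\Sp(X_2)$ whose character is the function $\zeta$ of Lemma \ref{l:weil} \cite{Ger}. So $W_\xi=\mathcal W\otimes W'$, where the Heisenberg group acts trivially on $W'$.

For $0\neq e'\in X_2$, the group $N(\langle e'\rangle)$ acts trivially on the nonzero subspace of $\mathcal W$ fixed by $\rho(E_0,\langle e'\rangle)$. If it acted nontrivially on $W'$, we would get a form of rank $3$ on $E_0+\langle e'\rangle$. Hence $\Sp(X_2)$ acts trivially on $W'$.

The element $-1$ acts trivially on $W$. For $h\in B$, write $\lambda(h)h=h_1h_2$ with $h_i\in\Sp(X_i)$. Then $h_1$ is unipotent and acts only on $W'$, while $h_2$ acts only on $\mathcal W$. Also $h_2=1$ exactly when $h\in B_0$. Choose a character $\chi$ of $B$ that occurs in $W'$ and agrees with $\theta$ on $B_0$. It has $p$-power order. By Lemma \ref{l:weil} and our assumption on $\theta$, the character $\theta\chi^{-1}$ occurs in $\mathcal W$. So $\theta|_B$ occurs in $W_\xi$.
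\end{proof}

Suppose that $C\leqslant\langle g\rangle$ stabilizes $E$, where $\dim E\geqslant3$ if $G$ is orthogonal. The kernel $B$ of $C$ on $N(E)$ consists of the elements acting on $E$ as scalars $\lambda$ with $\lambda\bar\lambda=1$. For each prime $\ell$ dividing $|C:B|$, choose an $\ell$-element $t_\ell\in C$ of order $\ell$ modulo $B$. There are at most $\log_2|E|$ such primes, and a form has stabilizer $B$ if and only if it is fixed by no $t_\ell$. If all composition factors of $E$ are isomorphic and $\ell\neq p$, then $t_\ell$ acts on $E$ as an element of a field. So either it is scalar and fixes no nonzero form, or it has no eigenvectors. By Lemma \ref{l:forms}(1), in this situation
\begin{equation}\label{e:5}
\text{$t_\ell$ fixes a proportion $\lesssim|E|^{-1}$ of each nonzero orbit.}
\end{equation}

Fix a large constant $d_0$, and then $q_0$ such that $2+9d_0\log_2q<q/4$ for all $q>q_0$. Decompose $X$ into orthogonally indecomposable $g$-invariant summands. In each case below we select a sum $X_1$ of some of them, put $X_2=X_1^\perp$, and write $g=g_1g_2$ accordingly.

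\smallskip
\emph{Case 1: some summand $X_1$ of dimension at least $d_0$ is irreducible.} We work with $V$. Let $T$ be the irreducible torus of $G_1=G(X_1)$ containing $g_1$, and put $B=\langle g\rangle\cap(Z(G_1)\times\langle g_2\rangle)$. Let $E$ be a maximal totally singular subspace of $X_1$ and let $\xi$ be admissible. The group $B_0$ consists of scalars, so $\theta|_B$ occurs in $V_\xi$ by Lemma \ref{l:red}. Hence the restriction of $V$ to $G_1\times\langle g_2\rangle$ has a composition factor $V_1\otimes\chi$ on which $B$ acts by $\theta$ and in which $\xi$ occurs.

By Lemma \ref{l:forms}(2), $V_1$ satisfies the hypothesis of Proposition \ref{p:torus}. The character $\theta$ and the character by which $Z(G_1)_{r'}\times\langle g_2\rangle$ acts on this factor agree on $B$. So they have a common extension to $T_{r'}\times\langle g_2\rangle$, and it occurs by Proposition \ref{p:torus}.

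\smallskip
\emph{Case 2: some summand $X_1$ of dimension at least $d_0$ is reducible.} For type (b), let $E$ be one of the two totally singular modules. For type (a), put $\kappa=\lfloor k/2\rfloor$ and $E=f(g)^{k-\kappa}X_1$. Then $E$ is $g$-invariant and totally singular, $\dim E\geqslant d_0/3$, and \eqref{e:5} applies. Take $C=\langle g\rangle$. The kernel $B$ satisfies the hypotheses of Lemma \ref{l:red}, and $B_0$ is generated by scalars and a unipotent element $u$ that is trivial on $E$ and $X_2$. By $(*)$ and Lemma \ref{l:red}, it suffices to find an admissible $\xi$ that is fixed by no $t_\ell$ and for which $\theta(u)$ is an eigenvalue of $u$ on $W_\xi$. Choose $\xi$ at random from an $\SL(E)$-orbit of admissible forms. Here $\lesssim$ refers to $\dim E$.

Let $u=1$. The forms fixed by $t_p$, if this element is defined, lie in a hyperplane. By Lemma \ref{l:forms}(2), $\xi$ avoids it with probability $\gtrsim1$. So we are done by \eqref{e:5}.

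Let $u\neq1$. Then $X_1$ is of type (a), and $(u-1)X_1=f(g)^{p^b}X_1$ with $\kappa\leqslant p^b<k\leqslant2\kappa+1$. Thus $u$ has order $p$ and lies in the unipotent radical $R$ of the stabilizer of $E$. If $t_p$ is defined, its fixed space in $E$ has composition length $p^c$ with $p^c<\kappa$. Then $p^c\leqslant p^b/3\leqslant2\kappa/3$, so this space has codimension at least $(\dim E)/3$. Hence $\xi$ is fixed by some $t_\ell$ with probability $\lesssim|E|^{-1/3}$.

If $u\in N(E)$, we require that $\xi(u)=\theta(u)$. Otherwise $1\neq[u,y]\in N(E)$ for some $y\in R$, and we require that $\xi([u,y])\neq1$. Then $y$ permutes the eigenvalues of $u$ on $W_\xi$ transitively, so all $p$th roots of unity occur. Either requirement holds with probability $\gtrsim1$ by Lemma \ref{l:forms}(2). So the desired $\xi$ exists.

\smallskip
From now on all summands have dimension less than $d_0$. A \emph{piece} is a reducible summand, or the sum of three summands with the same minimal polynomial. Every piece contains a nonzero $g$-invariant totally singular subspace, because hermitian and quadratic spaces of dimension $3$ are isotropic. If $n$ is large in terms of $d_0$ and $q_0$, the pigeonhole principle leaves the following two cases.

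\smallskip
\emph{Case 3: either $q\leqslant q_0$ and there are $d_0+1$ orthogonal pieces with the same minimal polynomial, or $q>q_0$ and there are four orthogonal pieces.} Discard one of these pieces on which the unipotent part of $g$ has the largest order, and let $X_1$ be the sum of the others. In each of them choose a minimal $g$-invariant totally singular subspace. If $q\leqslant q_0$, choose these subspaces isomorphic. Let $E$ be their sum and take $C=\langle g\rangle$. Then $B$ satisfies the hypotheses of Lemma \ref{l:red}. The discarded piece lies in $X_2$, so $B_0$ consists of scalars. By $(*)$, it remains to find an admissible $\xi$ fixed by no $t_\ell$.

If $q\leqslant q_0$, then $g$ is semisimple on $E$ and $\dim E\geqslant d_0$, so $\xi$ exists by \eqref{e:5}. Let $q>q_0$. Since $G=S\,G(X_2)$, the set of admissible forms is $\GL(E)$-invariant. As $|E|\leqslant q^{9d_0}$, the last claim of Lemma \ref{l:forms} gives $\xi$.

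\smallskip
\emph{Case 4: $q>q_0$ and there are nine irreducible summands of the same dimension with distinct minimal polynomials.} We work with $V$. Identify each of these summands with a hermitian line over $\K=\F_{Q^2}$, on which $g$ acts as a scalar $\lambda_i$ with $\lambda_i^{Q+1}=1$. The $\lambda_i$ are distinct, and a cyclic group has at most six elements of order less than $5$. So we may assume that $a_1=\lambda_1/\lambda_2$ and $a_2=\lambda_3/\lambda_4$ have order at least $5$. Let $X_1$ be the sum of the first four summands. Then $g$ lies in the subgroup
$$J=\GU_2(Q)\times\GU_2(Q)\times\langle g_2\rangle$$
of $G$. Choose an isotropic $\K$-line in each of the two hermitian planes, and let $E$ be their sum. The corresponding root subgroups $Z_1$ and $Z_2$ of the two unitary factors lie in $N(E)$.

Take $C=\langle g\rangle\cap Z(J)$. By the last claim of Lemma \ref{l:forms}, some admissible $\xi$ is fixed by no $t_\ell$ and is nontrivial on both $Z_1$ and $Z_2$. Its stabilizer $B$ acts on $X_1$ by scalars, and $B_0$ consists of scalars. By Lemma \ref{l:red} and $(*)$, the character $\theta|_C$ occurs in a subspace on which $Z_1Z_2$ acts by $\xi$. So $V|_J$ has a composition factor $\pi_1\otimes\pi_2\otimes\chi$ on which $C$ acts by $\theta$ and both $Z_i$ act nontrivially.

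Let $D$ be the $r'$-part of $T_2\times T_2\times\langle g_2\rangle$, with $T_2$ as in Lemma \ref{l:gu2}. Then $D/Z(J)_{r'}=A\times A$, where $A$ is cyclic of order $(Q+1)_{r'}$, and the image of $g$ is $(a_1,a_2)$. Consider the characters of $D$ that extend both $\theta$ and the central character of our composition factor. They form a coset of the annihilator of $(a_1,a_2)$ in $\widehat A\times\widehat A$. The two projections of this annihilator have orders at least $|a_2|$ and $|a_1|$, so at least $5$. By Lemma \ref{l:gu2}, each of $\pi_1$ and $\pi_2$ excludes at most $2/5$ of the coset. So some character in the coset occurs in $V$, and hence so does $\theta$. This completes the proof of Theorem \ref{t:1}.

\medskip

We finish with Corollary \ref{c:1}. The group $K$ acts trivially on the given chief factor, so this factor is an $L$-module. An element of $L$ of order $m$ coprime to $r$ has a preimage $h$ of order $m$. By Theorem \ref{t:1}, $h$ has a nonzero fixed vector in the chief factor; this is clear if the action is trivial. As the action of $h$ on $K$ is coprime, $C_K(h)\neq1$, and so $rm\in\omega(H)$. If $K$ has exponent $r$, then also $\omega(H)\subseteq\omega(L)\cup r\,\omega(L)$, which gives the last assertion.

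\end{document}
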